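# Reversible temperature inversion and its speed limit for ultracold atoms in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in optical lattices can be brought to negative absolute temperatures, $T<0$, but existing schemes either produce entropy or rely on infinitely slow or instantaneous steps. We show that every thermal state of the trapped Bose or Fermi Hubbard model, including a superfluid, can be converted *exactly* into a thermal state at $T<0$. The tunneling stays finite, all controls may be smooth, and the duration is independent of the number of atoms. For proportional ramps, the entropy per atom caused by small control errors is at most quadratic in the errors, uniformly in system size. For fermions we prove a converse. Unless the interaction and the parabolic trap are both reversed, at fixed ratios to the tunneling, every protocol shorter than a time proportional to the cloud radius produces a finite entropy per atom.

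---

Temperature describes how entropy responds to energy, $1/T=\partial S/\partial E$. If the spectrum is bounded from above, this slope can be negative, and the highest levels are then the most populated [1,2]. Ordered phases need low entropy for either sign of $T$. What can be observed at $T<0$ therefore depends on how much entropy is produced in changing the sign, and on how long this takes.

For optical lattices, Mosk [3] and Rapp, Mandt, and Rosch [4] proposed to freeze a Mott insulator, reverse the trap and the interaction, and melt it again. Braun *et al.* [5] realized this scheme. It produces entropy wherever the cloud is not insulating, and becomes reversible only if the tunneling is removed adiabatically. For fermions at fixed interaction, the Boltzmann calculation of Ref. [4] gives an equilibration time that grows as the square of the cloud radius.

A second approach shifts all momenta by $\pi$ with a potential pulse. It has been proposed for time reversal [6,7], for electrons [8], and for bosons at $T<0$ on triangular lattices [9]. In the presence of interactions, these schemes assume a pulse that is short compared with the tunneling time. Those that reverse the interaction treat the reversal as sudden.

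Here we first construct an inversion that is exact at finite tunneling and finite ramp rates, and we bound the entropy caused by imperfect controls. We then determine, for fermions, which final Hamiltonians can be reached reversibly in a time short compared with the ballistic crossing time of the cloud.

We set $\hbar=k_B=1$ and consider bosons or spin-1/2 fermions on the lattice $\mathbb Z^d$, with

$$H(J,U,V)=-JK+UW+VX. \tag{1}$$

Here $K=B+B^\dagger$, and

$$B=\sum_{i,a,\sigma}c^\dagger_{i\sigma}c_{i+e_a,\sigma},\qquad W=\tfrac12\sum_i n_i(n_i-1),\qquad X=\sum_i \mathbf r_i^2\,n_i ,$$

where $n_i$ is the total occupation of site $i$ and $N=\sum_in_i$. Time-dependent couplings carry an index $t$. A uniform force along the lattice diagonal adds $-F_tY$, with $Y=\sum_i(r_{i1}+\dots+r_{id})n_i$.

The initial state is $\rho_0\propto e^{-\beta(H-\mu N)}$, with $H=H(J,U,V)$ and $\beta,J,V>0$. For bosons we also require $U>0$. A protocol of duration $\tau$ ends in a state $\rho(\tau)$ with a Hamiltonian $H'$. We define its entropy production as

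$$\Delta S=\inf_\sigma D\big(\rho(\tau)\,\|\,\sigma\big), \tag{2}$$

where $D(\rho\|\sigma)={\rm Tr}\,\rho(\ln\rho-\ln\sigma)$ and $\sigma$ runs over the grand canonical states of $H'$ with $T<0$. A state $\sigma$ with the same mean energy and atom number as $\rho(\tau)$ attains the infimum and gives $\Delta S=S(\sigma)-S(\rho_0)$. Thus Eq. (2) is the entropy gained on equilibration, as studied in Ref. [4].

Since $e^{-i\phi Y}Be^{i\phi Y}=e^{i\phi}B$, the operator $M=e^{i\pi Y}=M^\dagger$ reverses $K$ and shifts all momenta by $Q=(\pi,\dots,\pi)$. For any $\lambda>0$ this gives the familiar symmetry [4]

$$H'\equiv H(\lambda J,-\lambda U,-\lambda V)=-\lambda\,MHM. \tag{3}$$

Hence $M\rho_0M$ is the thermal state of $H'$ at temperature $-\lambda/\beta$. The task is to generate $M$ while $U$ and $V$ are reversed at a finite rate and the atoms keep moving.

We propose the following sequence. (I) The gas is prepared in $\rho_0$, in any phase. (II) During $0\le t\le t_r$, the couplings follow an arbitrary continuous path $(J_t,U_t,V_t)$ with $J_t>0$ that ends at $U_t=V_t=0$. (III) At $U_t=V_t=0$, a force pulse of duration $t_p$ is applied. Its phase $\phi_t=\int^tF_{t'}dt'$ must end at $\pi$ modulo $2\pi$ and satisfy

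$$\zeta\equiv\int_{\rm pulse}J_t\,e^{i\phi_t}\,dt=0. \tag{4}$$

(IV) The path of step (II) is retraced with the signs of $U$ and $V$ reversed. At time $t'$ after the pulse, the couplings are $\lambda(J_s,-U_s,-V_s)$ with $s=t_r-\lambda t'$. A mirrored loading sequence was already suggested in the supplement of Ref. [5], in the context of passing through a Mott insulator.

*The many-body propagator of this sequence equals $M$, for every atom number and every $t_r$ and $t_p$. The final state is exactly thermal at $T=-\lambda/\beta$, and $\Delta S=0$.*

To see this, let $\mathcal U$ be the propagator of step (II). If $\psi(s)$ solves the Schrödinger equation during (II), then by Eq. (3) $M\psi(t_r-\lambda t')$ solves it during (IV). The propagator of (IV) is therefore $M\mathcal U^\dagger M$, as in a Loschmidt echo [6]. In the frame moving with the force, $\psi=e^{i\phi_tY}\tilde\psi$, the Hamiltonian is

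$$\tilde H_t=-J_t\big(e^{i\phi_t}B+e^{-i\phi_t}B^\dagger\big)+U_tW+V_tX. \tag{5}$$

Both $B$ and $B^\dagger$ are diagonal in momentum space. Step (III) can therefore be integrated exactly [10], and its propagator is

$$M\exp\!\big[i(\zeta B+\zeta^*B^\dagger)\big]=M. \tag{6}$$

The product of the three propagators is $(M\mathcal U^\dagger M)\,M\,\mathcal U=M$, as claimed.

A constant force $F_0$ at constant $J$ does not satisfy Eq. (4), since it gives $|\zeta|=2J/F_0$. Instead, apply $-F_0,\,+F_0,\,-F_0$ for times $\pi/3F_0$, $5\pi/3F_0$, and $\pi/3F_0$. The phase then runs through $0\to-\pi/3\to4\pi/3\to\pi$, and

$$\zeta=\frac{2J}{iF_0}\big(1-e^{-i\pi/3}+e^{4\pi i/3}\big)=0 .$$

For $F_0=h\times1\,$kHz this takes about $1.2\,$ms.

Smooth pulses exist as well. The running integral in Eq. (4) traces a plane curve with speed $J_t$ and curvature $F_t/J_t$. Any smooth loop that leaves the origin along a straight segment and returns along the same segment defines an admissible pulse. Enlarging the loop makes the force arbitrarily weak. The construction also allows $J_t$ to vary during the pulse, as needed for $\lambda\ne1$.

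The three-part pulse is the short CORPSE sequence of magnetic resonance [11], and the description by closed curves is taken from Ref. [12]. There, closing the curve cancels a qubit error to first order. Here it cancels the tunneling to all orders.

Because the final state is stationary, no equilibration stage or adiabatic expansion is needed. Its momentum distribution is the initial one shifted by $Q$, so a condensate of repulsive bosons becomes a condensate of attractive bosons at $Q$ with *the same condensate fraction*. The duration $(1+1/\lambda)t_r+t_p$ does not depend on $N$. Choosing $\lambda<1$ permits a final anti-trap weaker than the initial trap. For $\lambda=1$, the tunneling can be held constant throughout.

An echo through states far from equilibrium may be fragile. It is therefore best to reduce all couplings in proportion for as long as possible, since $\rho_0$ is stationary under every multiple of $H$. To quantify this, take $U>0$ and consider arbitrary controls that end at the Hamiltonian (3). We also allow a stray potential $\sum_iw_{i,t}n_i$ during the protocol, with $|w_{i,t}-w_{j,t}|\le f_t$ on every bond. Let the actual interaction ramp define $\nu_t=U_t/U$, and set

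$$\eta=|\phi_\tau-\pi|+\int_0^\tau\!\Big[8d\,\big|J_te^{i\phi_t}-\nu_tJ\big|+\sqrt{8JV}\,\Big|\frac{V_t}{V}-\nu_t\Big|+f_t\Big]dt, \tag{7}$$

with $\phi_\tau$ taken modulo $2\pi$. *For bosons and fermions,*

$$\Delta S\le\beta\,\mathcal E_0\,(\cosh\eta-1), \tag{8}$$

*where $\mathcal E_0={\rm Tr}\,\rho_0H_+$ and $H_+=H+(4dJ+U/2+dV)N$.*

The derivation uses the passivity of thermal states [13]. If $\rho$ is obtained from $\rho_0$ by a number-conserving unitary, then

$$\beta\big({\rm Tr}\,\rho H_+-\mathcal E_0\big)=D(\rho\|\rho_0)\ge0. \tag{9}$$

Suppose that a number-conserving Hermitian operator $E$ obeys

$$-[E,[E,H]]\le\kappa^2H_+ . \tag{10}$$

Then $g(s)={\rm Tr}\,[e^{-isE}\rho\,e^{isE}H_+]$ satisfies $g\ge\mathcal E_0$ and $g''\le\kappa^2g$. It follows that, for all real $s$,

$$\mathcal E_0\le g(s)\le g(0)\cosh\kappa s+\kappa^{-1}g'(0)\sinh\kappa s .$$

Minimizing the right-hand side over $s$ yields

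$$\big|{\rm Tr}\,\rho\,[E,H]\big|=|g'(0)|\le\kappa\sqrt{g(0)^2-\mathcal E_0^2}. \tag{11}$$

Now write Eq. (5), including the stray potential, as $\nu_tH+E_t$. By the choice of $\nu_t$, the error $E_t$ contains only one-body terms: two potentials and a hopping term. We verify Eq. (10) for each, using the bound

$$H_+\ge2dJN+U(W+N/2)+V(X+dN),$$

which follows from $K\le2dN$.

For a potential $E=\sum_iw_in_i$,

$$-[E,[E,H]]\le J\sum_{\langle ij\rangle}(w_i-w_j)^2(n_i+n_j).$$

If neighboring values differ by at most $f$, the right-hand side is at most $2dJf^2N$, so $\kappa=f$. For $w_i=\epsilon\,\mathbf r_i^2$ it equals $J\epsilon^2(8X+2dN)$, so $\kappa=|\epsilon|\sqrt{8J/V}$.

The hopping error $E=-(\delta B+\delta^*B^\dagger)$ commutes with $K$. It displaces each coordinate with a conserved velocity of modulus at most $2|\delta|$, whence $-[E,[E,X]]\le8d|\delta|^2N$.

The interaction $W$ is a sum over pairs of atoms of the projector $P$ onto equal positions. For one pair, $E$ acts as a matrix $e$ with absolute row sums $4d|\delta|$. The absolute row sums $m(\mathbf r_1-\mathbf r_2)$ of $[e,[e,P]]$ therefore obey $\sum_{\mathbf r}m(\mathbf r)\le4(4d|\delta|)^2$. A Hermitian matrix is bounded by the diagonal matrix of its absolute row sums, so

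$$-[E,[E,W]]\le\tfrac12\sum_{ij}m(\mathbf r_i-\mathbf r_j)\,n_in_j\le32d^2|\delta|^2\sum_in_i^2=64d^2|\delta|^2(W+N/2).$$

Hence $\kappa=8d|\delta|$. No cutoff on the boson occupation is needed.

Let $\mathcal E$ be the expectation value of $H_+$ in the moving frame. The term $\nu_tH$ conserves it. Applying Eq. (11) to the three error terms gives $|\dot{\mathcal E}|\le\kappa_t\sqrt{\mathcal E^2-\mathcal E_0^2}$, where $\kappa_t$ is the integrand of Eq. (7). Finally, $M\rho(\tau)M$ differs from the state in the moving frame by the unitary $e^{i(\phi_\tau-\pi)Y}$, whose generator $Y$ has $\kappa=1$. Integration gives ${\rm Tr}\,M\rho(\tau)MH_+\le\mathcal E_0\cosh\eta$. Equation (9) and the choice $\sigma=M\rho_0M$ in Eq. (2) now prove Eq. (8).

The prefactor in Eq. (8) is extensive, and nothing in $\eta$ grows with the size of the cloud. Errors in the trap ramp even drop out in the thermodynamic limit, where $V\to0$. The bound needs no gap and holds at phase transitions.

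On an interval with $U_t=V_t=f_t=0$, Eq. (6) allows the contribution $8d\int J_t\,dt$ to be replaced by $8d|\zeta|$. As an example, take $\lambda=1$ and reduce all couplings in proportion until the smallest available tunneling $J_0$ is reached. Then hold $J_0$ and remove $U_t$ and $V_t$, still in proportion to each other, within a time $t_s$. The ideal sequence has $\Delta S=0$. With imperfections, $\eta$ is at most $16dJ_0t_s$ plus the integrated control errors, even if the mirror symmetry of the ramps is lost.

We now turn to fermions, for which $T<0$ is possible without reversing $U$. Could a better protocol make this fast and reversible too? We take the usual thermodynamic limit in a trap, $V=v/R^2$ with $R\to\infty$ at fixed $\beta,\mu,J,U,v$. The cloud radius is then of order $R$, and $\langle N\rangle$ is of order $R^d$. The final Hamiltonian is $H'=H(J',U',-v'/R^2)$, with fixed $J',v'>0$. The interactions $U$ and $U'$ may have either sign.

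We allow much more control than was used above. The protocol may contain arbitrary number-conserving on-site terms, and nearest-neighbor tunneling amplitudes of modulus at most $J_{\max}$. All of these may depend on position and time, and the amplitudes may be complex.

*Unless*

$$(J',U',v')=\lambda\,(J,-U,v)\quad\text{for some }\lambda>0, \tag{12}$$

*there is a $c>0$ such that, for all large $R$, every protocol with $J_{\max}\tau\le cR$ has $\Delta S\ge c\langle N\rangle$.*

Slow mass transport is a known obstacle to adiabatic loading [4,14]. The proof below uses that the entropy profile is frozen together with the density profile, and that the two profiles in the dilute tail of the cloud determine all couplings.

Suppose that no such $c$ exists. Then there is a sequence $R\to\infty$ of protocols with $J_{\max}\tau=o(R)$, and of states $\sigma\propto e^{bH'+\alpha'N}$ with $b>0$, such that $D(\rho(\tau)\|\sigma)=o(R^d)$. Both $\rho_0$ and $\sigma$ have the form $e^{-G}/Z$, with

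$$G=-jK+uW+\sum_i(\gamma\,\mathbf x_i^2-\alpha)\,n_i,\qquad\mathbf x_i=\mathbf r_i/R .$$

For $\rho_0$ the parameters are $(j,u,\gamma,\alpha)=\beta(J,U,v,\mu)$. For $\sigma$ they are $(j',u',\gamma')=b(-J',-U',v')$ and $\alpha'$, where $b$ and $\alpha'$ may depend on $R$. We derive Eq. (12) in five steps.

(i) The homogeneous pressure

$$p(z,j,u)=\lim_\Lambda|\Lambda|^{-1}\ln{\rm Tr}_\Lambda\,z^Ne^{jK-uW}$$

is analytic for small $|z|$, with $j$ and $u$ in any bounded complex set. To check this, expand the trace in the hopping and divide by $\xi^{|\Lambda|}$, where $\xi=1+2z+z^2e^{-u}$. Each term factorizes over the connected components $\Gamma$ of the set of bonds it uses.

On one component, the terms with $k$ hops that start from a given configuration of $m$ atoms have total modulus at most $|z|^me^{|u|m/2}(2d|j|m)^k/k!$. Since $k\ge|\Gamma|$, their sum over $k$ is at most

$$y^{-|\Gamma|}\big(|z|\,e^{|u|/2+2d|j|y}\big)^m\qquad\text{for any }y\ge1 .$$

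Choose $y$ large, and then $|z|$ so small that the bracket is at most one and $|\xi|\ge1/2$. A component covers at most $2|\Gamma|$ sites, each with four states, so its weight obeys $|w(\Gamma)|\le(64/y)^{|\Gamma|}$.

The number of components through a given site grows at most exponentially with $|\Gamma|$. For large $y$ we therefore have $\sum_{\Gamma\ni i}|w(\Gamma)|e^{2|\Gamma|}\le1$. Under this condition, the Kotecký–Preiss theorem [15] makes $|\Lambda|^{-1}\ln{\rm Tr}_\Lambda$ analytic and bounded uniformly in $\Lambda$. The limit is then analytic, and its Taylor coefficients are the limits of those in finite volume.

Thus $p=q_1z+q_2z^2+O(z^3)$, and the one- and two-particle traces give

$$q_1=2I_0(2j)^d,\qquad\partial_uq_2=-\langle\uparrow\downarrow|\,e^{jK-uW}|\uparrow\downarrow\rangle<0 . \tag{13}$$

Here $I_0$ is the modified Bessel function, and $|\uparrow\downarrow\rangle$ is a doubly occupied site in an otherwise empty lattice. Both coefficients are even in $j$.

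The density is $n=z\partial_zp$, and the entropy density is $s=p-n\ln z-j\partial_jp-u\partial_up$. With $n_1=q_1z$,

$$n=n_1+\frac{2q_2}{q_1^2}\,n_1^2+O(z^3),\qquad s=n_1\big[1-\ln n_1+\chi(j)\big]+O(z^2\ln z), \tag{14}$$

where $\chi=\ln q_1-j\partial_j\ln q_1$. Since $\ln q_1$ is strictly convex, $\chi$ is strictly decreasing in $|j|$.

(ii) Let $A$ be the set of sites in a shell $a\le|\mathbf x|<a'$. Denote by $N_A$ its atom number, by $S_A$ the entropy of the reduced state $\rho_A$, and by $G_A$ the terms of $G$ inside $A$. Removing the bonds that leave $A$ changes $G$ by at most $C|j|R^{d-1}$ in norm. Here and below, $C$ denotes constants independent of $R$. Relative entropy decreases under restriction, so

$$D_A\equiv D\big(\rho_A\|e^{-G_A}/Z_A\big)\le D\big(\rho\|e^{-G}/Z\big)+C|j|R^{d-1}. \tag{15}$$

Now fix the parameters of $G$, and take $A$ so far out that the local fugacity $z(\mathbf x)=e^{\alpha-\gamma\mathbf x^2}$ is in the range of step (i). We claim that $D_A=o(R^d)$ implies

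$$R^{-d}\langle N_A\rangle\to\int_An\,d^dx,\qquad R^{-d}S_A\to\int_As\,d^dx. \tag{16}$$

Cutting $A$ into cubes of side $\ell$, with $1\ll\ell\ll R$, shows that

$$R^{-d}\ln{\rm Tr}\,e^{-\theta G_A+hN_A}\to\mathcal P(\theta,h)=\int_Ap(z^\theta e^h,\theta j,\theta u)\,d^dx .$$

As in the relative entropy method of hydrodynamics [16], we use the Gibbs variational principle in the form

$$\big\langle(1-\theta)G_A+hN_A\big\rangle\le D_A+\ln{\rm Tr}\,e^{-\theta G_A+hN_A}-\ln Z_A .$$

Divide by $R^d$, let $R\to\infty$, and then let $h\to0$ or $\theta\to1$ from either side. This gives $R^{-d}\langle N_A\rangle\to\partial_h\mathcal P$ and $R^{-d}\langle G_A\rangle\to-\partial_\theta\mathcal P$ at $(1,0)$. Together with $S_A=\langle G_A\rangle+\ln Z_A-D_A$, this proves Eq. (16). By Eq. (15), it applies in particular to $\rho_0$.

(iii) Only the $O(R^{d-1})$ bonds that leave $A$ can change $\langle N_A\rangle$ or $S_A$, and their contributions to the rates add. Each carries a particle current of at most $2J_{\max}$.

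For the entropy we use the small incremental entangling theorem [17]. A term $h_{ij}$ that couples two four-dimensional sites changes the entanglement entropy between the two sides at a rate of at most $18\|h_{ij}\|\ln4$, whatever ancillas are attached. Mixed states are covered by purification. For fermions, we order the modes separately for each bond so that its two sites are adjacent, which leaves $S_A$ unchanged.

Since $\|h_{ij}\|\le2J_{\max}$, both $\langle N_A\rangle$ and $S_A$ change by at most $CJ_{\max}\tau R^{d-1}=o(R^d)$. Thus $\rho(\tau)$ also satisfies Eq. (16) with the *initial* profiles $n(\mathbf x)$ and $s(\mathbf x)$.

(iv) Next we show that $b$ and $\alpha'$ stay bounded. For $\rho(\tau)$ and $\sigma$, Eq. (15) reads

$$\langle G'_A\rangle-S_A+\ln Z'_A\le(1+b)\,o(R^d). \tag{17}$$

On any distant shell, step (iii) shows that $\langle N_A\rangle$ is of order $R^d$ and smaller than the number of sites $|A|$. Fix one such shell. There $\|G'_A+\alpha'N_A\|\le Cb|A|$ and $S_A\le|A|\ln4$. The empty and the completely filled state give

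$$\ln Z'_A\ge\max(0,2\alpha'|A|)-Cb|A| .$$

For either sign of $\alpha'$, Eq. (17) then implies $|\alpha'|\langle N_A\rangle\le C(1+b)R^d$, so that $|\alpha'|\le C_1(1+b)$.

If $b\ge1$, take a second shell with $v'a^2\ge2dJ'+|U'|/2+2C_1+1$. On this shell $G'_A\ge bN_A$ and $\ln Z'_A\ge0$. Equation (17) gives

$$b\,\langle N_A\rangle\le|A|\ln4+(1+b)\,o(R^d),$$

which bounds $b$.

We may therefore pass to a subsequence on which $b$ and $\alpha'$ converge. Replacing them by their limits changes $G'_A$ by $o(R^d)$ in norm, so $D_A=o(R^d)$ on every shell. If the limit of $b$ were zero, the argument of step (ii) would apply with $p=2\ln(1+e^{\alpha'})$ and give the same density in every shell. This contradicts step (iii), and hence $b>0$.

(v) By step (ii), $\rho(\tau)$ now satisfies Eq. (16) with the *final* profiles $n'$ and $s'$ as well. The distant shells are arbitrary and the profiles are continuous and radial. Therefore $n=n'$ and $s=s'$ for all large $|\mathbf x|$.

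Compare the expansions (14) as $|\mathbf x|\to\infty$. The leading term of the density gives $\gamma'=\gamma$ and $n_1'=n_1$. The entropy then gives $\chi(j')=\chi(j)$, so $|j'|=j$ and $q_1'=q_1$. The second term of the density gives $q_2(j,u')=q_2(j,u)$, so $u'=u$ by Eq. (13). In terms of the couplings,

$$bJ'=\beta J,\qquad-bU'=\beta U,\qquad bv'=\beta v .$$

This is Eq. (12) with $\lambda=\beta/b$, which completes the proof.

For fermions in parabolic traps there are thus exactly two cases. If Eq. (12) holds, steps (I)–(IV) give $\Delta S=0$ in a time independent of the cloud size. Otherwise, a vanishing entropy production per atom requires a time at least proportional to the radius. The second case includes the setting of Ref. [4], where $J$ and $U\neq0$ are kept fixed. The lower bound holds for the microscopic model at every positive initial temperature and every interaction strength, without a kinetic equation. Our argument does not give $c$ explicitly, and it leaves open whether a time of order $R$ suffices at fixed $U$ or the diffusive time $R^2$ of Ref. [4] is needed.

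For experiments, these results suggest doing all cooling and decompression at $T>0$ and inverting the temperature last. The inversion then needs no insulating state, and the condensate at $Q$ is as good as the initial one. We have assumed a single band, nearest-neighbor tunneling, and independent control of $J$, $U$, and $V$. Atom losses and higher bands are not included, although the freedom to use weak, smooth pulses should help to avoid interband transitions. A converse for bosons and the treatment of nonbipartite lattices, where Eq. (3) has no analogue, remain open.

---

[1] E. M. Purcell and R. V. Pound, Phys. Rev. **81**, 279 (1951).

[2] N. F. Ramsey, Phys. Rev. **103**, 20 (1956).

[3] A. P. Mosk, Phys. Rev. Lett. **95**, 040403 (2005).

[4] A. Rapp, S. Mandt, and A. Rosch, Phys. Rev. Lett. **105**, 220405 (2010).

[5] S. Braun *et al.*, Science **339**, 52 (2013).

[6] F. M. Cucchietti, arXiv:quant-ph/0609202.

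[7] N. Szpak and R. Schützhold, arXiv:1901.05941.

[8] N. Tsuji, T. Oka, H. Aoki, and P. Werner, Phys. Rev. B **85**, 155124 (2012).

[9] D. Yamamoto, T. Fukuhara, and I. Danshita, Commun. Phys. **3**, 56 (2020).

[10] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).

[11] H. K. Cummins, G. Llewellyn, and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).

[12] J. Zeng, X.-H. Deng, A. Russo, and E. Barnes, New J. Phys. **20**, 033011 (2018).

[13] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[14] C.-L. Hung, X. Zhang, N. Gemelke, and C. Chin, Phys. Rev. Lett. **104**, 160403 (2010); M. Dolfi, A. Kantian, B. Bauer, and M. Troyer, Phys. Rev. A **91**, 033407 (2015).

[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[16] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[17] K. Van Acoleyen, M. Mariën, and F. Verstraete, Phys. Rev. Lett. **111**, 170501 (2013).
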